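\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cqd}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title{\bf Partial Regularity for Stationary Solutions to Liouville-Type Equations with General Nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $n\ge3$, we prove that the singular set of a stationary solution to $-\Delta u=f(x,u)$ has zero $(n-2)$-dimensional Hausdorff measure if $f$ grows at most like $e^{bu^2}$ and satisfies the Ambrosetti--Rabinowitz condition with an exponent $q>6$. Both conditions are sharp. For a class of faster nonlinearities, which contains $e^{u^p}$ for every $p>2$ and $e^{e^u}$, the singular set has dimension at most $n-2$, and this bound is attained in the class. In dimension $3$ we also treat $V(x)e^u$ for an arbitrary $C^1$ potential $V$.
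\end{abstract}

\section{Introduction}

A supercritical elliptic equation may put no restriction on the size of the singular set of its weak solutions: Rivi\`ere \cite{Riv} constructed weakly harmonic maps from $B^3$ to $S^2$ which are nowhere continuous. More can be said about solutions which are also critical under deformations of the domain. For harmonic maps \cite{E} and for $-\Delta u=u^p$ \cite{P}, this property produces a monotone scale invariant energy, on which partial regularity is built. Such arguments use the exact scaling of the equation.

We study equations which need not have any scaling invariance, namely
\begin{equation}\label{eq}
-\Delta u=f(x,u)\quad\mbox{in }\Omega .
\end{equation}
Here $\Omega\subseteq\R^n$ is open, $n\ge3$, and $f=\partial_tF$ with $F=F(x,t)\in C^1(\Omega\times\R)$.

\begin{Definition}
A function $u\in W^{1,2}_{loc}(\Omega)$ is a stationary solution of (\ref{eq}) if $f(x,u)$, $F(x,u)$ and $(\nabla_xF)(x,u)$ are in $L^1_{loc}(\Omega)$, if (\ref{eq}) holds in the sense of distributions, and if for all $X\in C_c^\infty(\Omega,\R^n)$
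\begin{equation}\label{stat}
\int_\Omega\Big[\Big(\frac12|\nabla u|^2-F(x,u)\Big)\dv X-DX\,\nabla u\cdot\nabla u-(\nabla_xF)(x,u)\cdot X\Big]dx=0 .
\end{equation}
\end{Definition}
We denote by $\Sing(u)$ the set of points with no neighborhood in which $u$ is essentially bounded. Its complement is open, and there $u$ is of class $C^1$, and of class $C^\infty$ if $F$ is smooth.

The model case is the Liouville equation $-\Delta u=e^u$. For $n=3$, Da Lio \cite{DL} proved that $\Sing(u)$ has Hausdorff dimension at most $1$, by means of the slicing technique of Lin and Rivi\`ere \cite{LR}. Da Lio and Hyder \cite{DH} improved this to $\HH^1(\Sing(u))=0$, and showed that $\Sing(u)$ is discrete under a Morrey bound on $\nabla u$. Recently Fu, Wang, Wang and Wu \cite{FWWW} proved $\HH^{n-2}(\Sing(u))=0$ in every dimension. These three papers bound the Hessian of the potential of $f$ in $L^1$. This requires the energy to control $\int f\log f$, which is no longer the case when $f$ grows faster than exponentially.

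We keep their general scheme, in which one shows that a solution with small energy is close to a harmonic function. We use neither Hessian bounds nor slices. Instead we insert in (\ref{stat}) vector fields which are uniformly small and which dilate a given thin set in two or three directions. This yields a Pohozaev identity localized on the set where the nonlinearity concentrates, however irregular that set is.

Consider the following conditions on $\Omega\times\R$, with constants $b,\Lambda,q>0$:
\begin{align}
|f(x,t)|&\le\Lambda e^{bt^2},\tag{A1}\\
q|F(x,t)|&\le tf(x,t)+\Lambda(1+t^2),\tag{A2}\\
|\nabla_xF(x,t)|&\le\Lambda\big(1+t^2+|tf(x,t)|\big).\tag{A3}
\end{align}
The first is the Moser--Trudinger growth, and the second is a form of the condition of Ambrosetti and Rabinowitz \cite{AR}. Our main results are the following two theorems.

\begin{Theorem}\label{thA}
Assume (A1)--(A3) with $q>6$. Then every stationary solution of (\ref{eq}) satisfies
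$$\HH^{n-2}(\Sing(u))=0 .$$
\end{Theorem}

\begin{Theorem}\label{thB}
Let $F(x,t)=V(x)G(t)$, where $V\in C^1(\Omega)$ is positive, $G\in C^1(\R)$, $g=G'\ge0$ and $G(+\infty)=+\infty$. Assume that for some $p>2$
\begin{equation}
tg(t)\ge p\,G(t)\log G(t)\quad\mbox{for all large }t.\tag{B}
\end{equation}
If $p\le n$, assume also that $G^{1/3}$ is convex for large $t$. Then every stationary solution of (\ref{eq}) satisfies
$$\dim_{\HH}\Sing(u)\le n-2 .$$
There are such equations and solutions with $\HH^{n-2}(\Sing(u))>0$.
\end{Theorem}

Theorem \ref{thA} contains the bounds on the measure of $\Sing(u)$ recalled above, and it requires no monotonicity, convexity or asymptotic homogeneity of $f$. It applies for instance to $e^u-u$, $\sinh u$, $ue^{u^2}$ and, locally, to $V(x)e^u$ with $V>0$. Theorem \ref{thB} has no upper restriction on the growth, and applies for instance to $e^{e^u}$. Together they cover $\exp(u_+^p)$ for every $p>0$.

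Both \cite{DL} and \cite{DH} expect partial regularity to persist in the presence of a smooth potential. We confirm this with no condition on the sign or on the zeros of the potential.

\begin{Theorem}\label{thV}
Let $n=3$, $V\in C^1(\Omega)$, and let $u$ be a stationary solution of $-\Delta u=V(x)e^u$ with $e^u\in L^1_{loc}(\Omega)$. Then $\Sing(u)\subseteq\{V>0\}$ and $\HH^1(\Sing(u))=0$.
\end{Theorem}

If either threshold in Theorem \ref{thA} is crossed, no partial regularity remains.

\begin{Theorem}\label{thex}
Let $\Omega$ be the unit ball of $\R^n$, $n\ge3$. In each of the following cases there are a smooth $F$ satisfying (A3), with $f>0$ and $\partial_tf\ge0$, and a stationary solution $u\in W^{1,2}(\Omega)$ with $\Sing(u)=\Omega$.
\begin{itemize}
\item[(a)] For every $q$, (A2) holds with some $\Lambda$, and $f(x,t)\le Ce^{\omega(|t|)t^2}$. Here $\omega\ge1$ is any prescribed nondecreasing unbounded function.
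\item[(b)] (A1) holds, and (A2) holds with $q=6$.
\end{itemize}
\end{Theorem}

The nonlinearities in Theorem \ref{thex} depend on $x$, and we do not settle whether autonomous examples exist. Borderline growths such as $\exp(t^2\log t)$ are covered by neither of the main theorems, and we do not claim that the dimension $n-2$ is attained for $f=e^u$. We mention that for \emph{stable} solutions with general convex nonlinearities, bounds on the singular set were obtained by Figalli and Franceschini \cite{FF}.

\section{Preliminary Estimates of the Energy}

We write $B_r=B_r(0)$. The mean of $\varphi$ on a ball $B$ is $(\varphi)_B$, and $(u)_{r,x}=(u)_{B_r(x)}$. The fundamental solution of $-\Delta$ is denoted by $N$. By Rellich's theorem and Poincar\'e's inequality, for a ball $B$ of radius $t$ and $\delta>0$,
\begin{equation}\label{interp}
t^{-2}\int_B|\varphi-(\varphi)_B|^2\le\delta\int_B|\nabla\varphi|^2+C_\delta|B|\,(|\nabla\varphi|)_B^2 .
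\end{equation}

We refer to the hypotheses of Theorems \ref{thA} and \ref{thB} as Case A and Case B. In Case A we fix $q'\in(6,q)$. In Case B we put $q'=7$. In that case $u$ is superharmonic, so after shrinking $\Omega$ we may assume that $u$ is bounded below and that $V$, $1/V$, $\nabla V$ are bounded. Integrating (B) gives $\log G(t)\ge t^p/C$ for large $t$. Hence there is $t_0\ge1$ beyond which the hypotheses on $G$ hold and
\begin{equation}\label{t0}
g(t)\ge G(t)\ge e^t .
\end{equation}

\begin{Lemma}
In Case A there are $K\ge b$ and $C$, depending only on $q,q',b,\Lambda$, such that for all $a\in\R$ and at every $(x,t)$
\begin{align}
q'|F|&\le(t-a)f+C(t-a)^2+Ce^{Ka^2},\label{pt1}\\
|f|+|F|+|\nabla_xF|&\le C\big(|(t-a)f|+(t-a)^2+e^{Ka^2}\big).\label{pt2}
\end{align}
In Case B these hold with $K=0$ for $t\ge\inf u$ and $a$ in any bounded set.
\end{Lemma}
{\bf Proof.} In Case A, fix $T$ so large that $|t|\ge T(1+|a|)$ implies $|t-a|\ge1$ and $q'/q\le(t-a)/t\le2$. For such $t$ the inequalities follow from (A2) and (A3). For the other $t$, all terms are bounded by $Ce^{Ka^2}$ if $K$ is large. Case B follows from (\ref{t0}). \cqd

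Given a number $m\ge1$, which will be a bound for the means of $u$, we introduce the energy
$$\EE_{r,x_0}=r^{2-n}\int_{B_r(x_0)}|\nabla u|^2dx+re^{Km^2}.$$
We put $\alpha=0$ in Case A, and we fix any $\alpha\in(0,1/2]$ in Case B. The regularity theorems rest on the following statement.

\begin{Theorem}\label{epsreg}
There is $\eta\in(0,1)$ such that, if $B_r(x_0)\Subset\Omega$,
$$|(u)_{r,x_0}|\le m-1\quad\mbox{and}\quad\EE_{r,x_0}\le\eta r^\alpha ,$$
then $|u-(u)_{r,x_0}|\le1$ a.e.\ in $B_{r/2}(x_0)$. In Case A, $\eta$ depends only on $n,q,b,\Lambda$, and not on $m$. In Case B it depends on $n,V,G,p,\alpha,m$ and $\inf u$.
\end{Theorem}

For the rest of this section we consider a ball $B_r(x_0)\Subset\Omega$, $r\le1$, such that $c:=(u)_{r,x_0}$ and $D:=\EE_{r,x_0}$ satisfy
\begin{equation}\label{standing}
|c|\le m,\qquad D\le r^\alpha .
\end{equation}
Note that $r\le re^{Kc^2}\le D$. Constants $C$ have the same dependence as $\eta$. We always assume $D$ small, and $o(\cdot)$ refers to $D\to0$, with the same uniformity.

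We set $w(x)=u(x_0+rx)-c$ and
$$\phi=r^2f\,\one_{B_{3/4}},\qquad\Phi=r^2F,\qquad\Gamma=r^3\nabla_xF,$$
where $f,F,\nabla_xF$ are evaluated at $(x_0+rx,c+w(x))$. We decompose
$$w=v+h,\qquad v=N*\phi ,$$
so that $h$ is harmonic in $B_{3/4}$. By truncation, $-\Delta v=\phi$ can be tested with every compactly supported $\varphi\in W^{1,2}(B_{3/4})$ such that $\varphi\phi\in L^1$. For a Lipschitz vector field $Y$ supported in $B_{1/2}$ we put
$$S(Y)=\int\Big(\frac12|\nabla v|^2\dv Y-DY\,\nabla v\cdot\nabla v\Big)dx .$$

\begin{Lemma}\label{basic}
We have $|h|+|\nabla h|\le C\sqrt D$ in $B_{2/3}$, $\int_{B_{2/3}}v^2=o(D)$, and
\begin{gather}
\int_{B_{3/4}}\big((1+|w|)|\phi|+|\Phi|+|\Gamma|\big)+\int_{B_{2/3}}\big(|\nabla v|^2+|v\phi|\big)\le CD,\label{L1}\\
\Big|S(Y)-\int\Phi\dv Y\Big|\le CD\|Y\|_\infty .\label{statv}
\end{gather}
\end{Lemma}
{\bf Proof.} We have $\int_{B_1}w^2\le CD$, and $r^2wf\ge-Cw^2-CD^2$ by (\ref{pt1}) with $a=c$. Test $-\Delta w=r^2f$ with a truncation of $w$ times a cutoff function equal to $1$ on $B_{3/4}$. Fatou's lemma gives $\int|w\phi|\le CD$, and (\ref{pt2}) then bounds the first integral in (\ref{L1}). Hence $\|v\|_{W^{1,1}(B_1)}\le CD$ and $\|h\|_{L^1(B_1)}\le C\sqrt D$. This gives the bound on $h$, the rest of (\ref{L1}) and, by (\ref{interp}), the bound on $\int v^2$.

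By approximation, (\ref{stat}) holds for Lipschitz fields. We rescale it, substitute $w=v+h$, and use
$$\dv\big(\nabla\varphi\otimes\nabla h+\nabla h\otimes\nabla\varphi-(\nabla\varphi\cdot\nabla h)I\big)=\Delta\varphi\,\nabla h$$
for $\varphi=h$ and $\varphi=v$. We get $S(Y)-\int\Phi\dv Y=\int(\Gamma+\phi\nabla h)\cdot Y$, which proves (\ref{statv}). \cqd

The goal of the next three subsections is the following estimate.

\begin{Proposition}\label{key}
In both cases, $\int_{B_{1/4}}|\nabla v|^2=o(D)$.
\end{Proposition}

We fix $\zeta\in C_c^\infty(B_{1/2})$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/4}$.

\subsection{Vector fields dilating a thin set}

We use the following consequence of the theorems of Brenier \cite{Br} and McCann \cite{Mc} on the optimal transport to a ball. If $A\subset\R^k$ is bounded and open, there is a convex function $\psi$ on $\R^k$ with $|\nabla\psi|\le C|A|^{1/k}$, whose Alexandrov Hessian has determinant $1$ a.e.\ in $A$. In particular $\Delta\psi\ge k\one_A$ in the sense of distributions.

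Brenier maps were tested against divergence-free tensors by Serre \cite{Se}. Projections and concentration on small sets appear in related ways in the work on anisotropic Michael--Simon inequalities \cite{DP,FT}.

\begin{Lemma}\label{field}
Let $1\le k\le n$ be an integer, $0<\sigma<1$, and $E\subseteq\bigcup_iB_{r_i}(x_i)$ with $\sum_ir_i^k\le\delta^k$. There is a Lipschitz field $X$ on $\R^n$, with $DX$ symmetric, such that
$$|X|\le C_n\delta/\sigma,\qquad0\le DX\le I,\qquad\dv X\ge n-k+1-\sigma\ \mbox{ a.e.\ in }E .$$
\end{Lemma}
{\bf Proof.} The conclusions pass to locally uniform limits, so we may assume that there are finitely many balls.

{\bf Step 1.} Let $y=(y_i)$ be any choice of new centers. Let $\pi$ run over the $J=\binom nk$ coordinate projections $\R^n\to\R^k$. Apply the above result to $A=\pi(\bigcup B_{3r_i}(y_i))$ and mollify. We obtain smooth convex functions $\psi_\pi$ with $|\nabla\psi_\pi|\le C\delta$ and $\Delta\psi_\pi\ge k$ on $\pi(\bigcup B_{2r_i}(y_i))$. Put
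$$\psi=\frac{nJ}\sigma\sum_\pi\psi_\pi\circ\pi,\qquad\mbox{so that}\quad|\nabla\psi|\le R:=C_n\delta/\sigma .$$
For each $k$-plane $L$, the Cauchy--Binet formula gives a $\pi$ with $|\det\pi|_L|^2\ge1/J$. The singular values of $\pi|_L$ are at most $1$, so they are all at least $J^{-1/2}$. Consequently, on $\bigcup B_{2r_i}(y_i)$,
\begin{equation}\label{trace}
\tr_LD^2\psi\ge kn/\sigma\quad\mbox{for every $k$-plane }L .
\end{equation}

{\bf Step 2.} Let $y$ vary in the compact convex set $\mathcal K=\prod_i\overline{B_R(x_i)}$. The function constructed for $y$ satisfies (\ref{trace}) on $\bigcup B_{r_i}(y_i')$ for all $y'$ near $y$, and (\ref{trace}) is stable under convex combinations. A finite partition of unity on $\mathcal K$ therefore gives smooth convex functions $\psi_y$, depending continuously on $y$, with $|\nabla\psi_y|\le R$ and with (\ref{trace}) on $\bigcup B_{r_i}(y_i)$.

The map $T_y=(\mathrm{id}+\nabla\psi_y)^{-1}$ is a $1$-Lipschitz diffeomorphism of $\R^n$ which moves points by at most $R$. By Brouwer's theorem there is $y\in\mathcal K$ with $T_y(x_i)=y_i$ for all $i$. Then $T_y(E)\subseteq\bigcup B_{r_i}(y_i)$. Set $X=\mathrm{id}-T_y$, so that
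$$DX=I-(I+D^2\psi_y\circ T_y)^{-1}.$$
By (\ref{trace}), at least $n-k+1$ eigenvalues of $D^2\psi_y$ are $\ge n/\sigma$ on $T_y(E)$. The corresponding eigenvalues of $DX$ are $\ge1-\sigma/n$. \cqd

\subsection{Estimate of $\nabla v$ in Case A}

{\bf Proof of Proposition \ref{key} in Case A.}

{\bf Step 1. The concentration set.} Let $\Psi(s)=s\sqrt{\log(e+s)}$, a convex function. By (A1), $|\phi|\le\Lambda r^2e^{2bc^2}e^{2bw^2}\le\Lambda e^{2bw^2}$. Thus (\ref{L1}) gives $\int\Psi(|\phi|)\le CD$. Put $\kappa=\sqrt D$ and
$$E=\Big\{x:\ \int_{B_t(x)}\Psi(|\phi|)>\kappa t^{n-2}\mbox{ for some }t>0\Big\}.$$
This set is open and bounded. By Vitali's lemma it is covered by balls whose radii $t_i$ satisfy $\sum t_i^{n-2}\le CD/\kappa=o(1)$. In particular $|E|=o(1)$.

Take a Whitney covering of $E$ by balls $B^j=B_{r_j}(x_j)$ of bounded overlap, with $4r_j=\mathrm{dist}(x_j,E^c)$. Take a partition of unity $\chi_j\in C_c^\infty(B^j)$ on $E$ with $|\nabla\chi_j|\le C/r_j$. We keep only the balls which meet $B_{1/2}$. They are contained in $B_{2/3}$.

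{\bf Step 2. Potential estimates.} We use Hedberg's method \cite{He}. Let $M$ be the Hardy--Littlewood maximal function of $\phi$, and $\lambda=\log(e+M)$. We claim that
\begin{equation}\label{hed}
|\nabla v|^2\le C\kappa M\lambda^{-1/2},\qquad v^2\le o(1)\lambda\qquad\mbox{a.e.\ in }B_1\setminus E,
\end{equation}
and that the same bounds hold for $(|\nabla v|)_{B^j}^2$ and $(|v|)_{B^j}^2$, with the right hand sides evaluated at any point of $B^j$.

Let $\rho=0$ if $x\notin E$, and $\rho=r_j$ if $x\in B^j$. Put $a(t)=(|\phi|)_{B_t(x)}$. For $x\in B^j$ and $i=1,2$, the mean of $|\cdot-y|^{i-n}$ on $B^j$ is at most $C\max(\rho,|x-y|)^{i-n}$. So in both situations the quantities to be estimated are bounded by the squares of $C\int_\rho^\infty a(t)dt$ and $C\int_\rho^\infty ta(t)dt$.

For $t>\rho$ the ball $B_t(x)$ lies in a ball of radius $6t$ centered outside $E$. Hence $\Psi(a(t))\le C\kappa t^{-2}$ by Jensen's inequality. Thus $a(t)>s$ implies $s<M(x)$ and $t^2\le C\kappa/\Psi(s)$. Since also $a(t)\le CDt^{-n}$, we obtain
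\begin{align*}
\int_\rho^\infty a\,dt&\le C\sqrt\kappa\int_0^M\Psi(s)^{-1/2}ds\le C\sqrt{\kappa M}\,\lambda^{-1/4},\\
\int_\rho^\infty ta\,dt&\le CD+\int_0^M\min\Big(1,\frac{C\kappa}{\Psi(s)}\Big)ds\le C\kappa\log\frac1\kappa+C\kappa\lambda^{1/2}.
\end{align*}
This proves the claim.

The inequality $|\{M>s\}|\le Cs^{-1}\int_{\{|\phi|>s/2\}}|\phi|$ gives $\int_{B_1}e^{\lambda/2}\le C$ and
$$\int_{B_1}M\lambda^{-1/2}\le\int_0^\infty\frac{|B_1\cap\{M>s\}|}{\sqrt{\log(e+s)}}\,ds\le CD\log\frac1D+C\int\Psi(|\phi|).$$
By (\ref{pt2}) with $a=t$ and (\ref{hed}), we have $|\Phi|\le CD^2e^{2Kw^2}\le CD^2e^{\lambda/2}$ in $B_{2/3}\setminus E$. Therefore
\begin{equation}\label{outside}
\int_{B_{2/3}\setminus E}\big(|\nabla v|^2+|\Phi|\big)=o(D),\qquad\sum_j|B^j|\,(|\nabla v|)_{B^j}^2=o(D).
\end{equation}
Write $v_j=(v)_{B^j}$. The second estimate and (\ref{interp}), in which $\delta$ is arbitrary, give
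\begin{equation}\label{osc}
\sum_jr_j^{-2}\int_{B^j}(v-v_j)^2=o(D).
\end{equation}

{\bf Step 3. Use of the stationarity.} Fix $\sigma\in(0,1)$. From now on $o(\cdot)$ may depend on $\sigma$, but $C$ does not. Lemma \ref{field} with $k=n-2$ gives $X$ with $\|X\|_\infty=o(1)$ and $\dv X\ge3-\sigma$ in $E$. Let $X_j$ be the mollification of $X$ at scale $\sigma r_j$, and $\tau_j=\dv X_j$. In $B^j$ we have
$$|X_j-X|\le\sigma r_j,\quad0\le DX_j\le I,\quad3-\sigma\le\tau_j\le n,\quad|\nabla\tau_j|\le\frac C{\sigma r_j}.$$
The field $Y=\zeta\big(X+\sum_j\chi_j(X_j-X)\big)$ is Lipschitz, with $|DY|\le C$ and $\|Y\|_\infty=o(1)$. In $E$,
$$\Big|DY-\zeta\sum_j\chi_jDX_j\Big|\le C\sigma+o(1).$$
Put $\xi_j=\zeta\chi_j\tau_j\ge0$. From (\ref{statv}), (\ref{L1}) and (\ref{outside}) we deduce
\begin{equation}\label{poho}
\sum_j\int\zeta\chi_j\Big(\frac{\tau_j}2-1\Big)|\nabla v|^2\le\sum_j\int\xi_j|\Phi|+C\sigma D+o(D).
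\end{equation}

{\bf Step 4. Use of the equation.} At $x\in B^j$ apply (\ref{pt1}) with $a=c+h(x)+v_j$. By Step 2, $(h+v_j)^2\le o(1)\lambda$, and so
$$q'|\Phi|\le(v-v_j)\phi+C(v-v_j)^2+CD^2e^{\lambda/2}\quad\mbox{in }B^j .$$
Testing $-\Delta v=\phi$ with $\xi_j(v-v_j)$ gives
$$\int\xi_j(v-v_j)\phi\le\int\xi_j|\nabla v|^2+\frac C{\sigma r_j}\int_{B^j}|v-v_j||\nabla v| .$$
We sum over $j$ and use (\ref{osc}) and the Cauchy--Schwarz inequality. This yields $q'\sum\int\xi_j|\Phi|\le\sum\int\xi_j|\nabla v|^2+o(D)$. Inserting it in (\ref{poho}), we find
$$\Big[(3-\sigma)\Big(\frac12-\frac1{q'}\Big)-1\Big]\int_E\zeta|\nabla v|^2\le C\sigma D+o(D).$$
As $\sigma\to0$ the bracket tends to $\frac12-\frac3{q'}$, which is positive because $q'>6$. Since $\sigma$ is arbitrary, this and (\ref{outside}) finish the proof. \cqd

\subsection{Estimate of $\nabla v$ in Case B}

{\bf Proof of Proposition \ref{key} in Case B.} Now $\phi\ge0$. Put $U=c+w$ and $H=r^2G(U)$, so that $\Phi=VH$ with $V=V(x_0+rx)$. Let $P_t$ be the heat kernel and
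$$N_s=\int_0^sP_t\,dt,\qquad\mu_s=sP_s*\phi,\qquad\mbox{so that}\quad v=\int_0^\infty\mu_s\frac{ds}s .$$
We will bound $\int\zeta\phi\mu_s$ separately at each scale.

Fix $\ep\in(0,1/2)$ and $a=\ep/(8n)$. Constants may depend on $\ep$. For $0<s<s_0:=r^{\alpha/n}$ we use the lengths
$$\ell=s^{1/2-a},\qquad\rho=s^{1/2-2a},\qquad R=s^{(1-\ep)/2},$$
which satisfy $\sqrt s<\ell<\rho<R=o(1)$.

{\bf Step 1. A rough Morrey bound.} Let $B_t(x)\subseteq B_{2/3}$ and $z=t^{2-n}\int_{B_t(x)}\phi$. In this ball $v\ge z/C$, hence $U\ge z/C-m-1$. By (\ref{t0}), either $z\le C$ or $r^2t^ne^{z/C}\le C\int\phi\le C$. Since $\log(1/r)\le C\log(1/s)$, it follows that
\begin{equation}\label{morrey}
\int_{B_t(x)}\phi\le Cs^{-a}t^{n-2}\quad\mbox{if }t\ge s .
\end{equation}

{\bf Step 2. The vector field.} Let $\Sigma=\{x\in B_{1/2}:\mu_s(x)>s^a\}$. The complement of $B_\rho(x)$ contributes at most $s^a/2$ to $\mu_s(x)$. Hence $\int_{B_\rho(x)}\phi\ge s^{a+n/2-1}/C$ for $x\in\Sigma$.

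Take a smooth partition of unity $\chi_j$ on $\R^n$, subordinate to balls $B_R(z_j)$ of bounded overlap, with $|\nabla\chi_j|\le C/R$. By (\ref{morrey}), a maximal $2\rho$-separated subset of $\Sigma\cap B_{3R}(z_j)$ has at most $CR^{n-2}s^{1-n/2-2a}$ points. The balls of radius $4\rho$ about these points cover the $2\rho$-neighborhood of $\Sigma\cap B_{3R}(z_j)$. The sum of the $(n-1)$-th powers of their radii is at most
$$CR^{n-2}s^{1/2-2na}=CR^{n-1}s^{2na}\le C(Rs^{2a})^{n-1}.$$
Apply Lemma \ref{field} to them with $k=n-1$ and $\sigma=s^a$, and let $X_j$ be the resulting field mollified at scale $\rho$. Set
$$Y=\zeta\sum_j\chi_jX_j,\qquad Q=\sum_j\chi_jDX_j,\qquad\tau=\tr Q .$$
Then $\tau\ge2-s^a$ within distance $\rho$ of $\Sigma$, and
\begin{equation}\label{Y}
|Y|\le CRs^a,\quad|DY-\zeta Q|\le Cs^a,\quad0\le Q\le I,\quad|\nabla Q|\le C/\rho .
\end{equation}

{\bf Step 3. Lower bound for $S(Y)$.} We claim that
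\begin{equation}\label{lower}
2S(Y)\ge\int\zeta\phi\,\big[2\mu_s+(\tau-2)_+\,N_s*\phi\big]-Cs^aD .
\end{equation}
The function $w-N*(r^2f\one_{B_1})$ is harmonic in $B_1$, so $v-w$ is bounded above in $B_{3/4}$ and $\int v\phi<\infty$. Thus the quadratic relations below, which are clear for bounded $\phi$, extend to our $\phi$ by approximation with $\min(\phi,i)$, $i\to\infty$.

For bounded $\phi$ we have $S(Y)=-\int\phi\,Y\cdot\nabla v$. Symmetrizing gives $2S(Y)=\iint\mathcal N(x,y)\phi(x)\phi(y)$, where
$$\mathcal N(x,y)=(Y(x)-Y(y))\cdot(x-y)\int_0^\infty\frac{P_t(x-y)}{2t}dt .$$
The last integral equals $(n-2)N(x-y)/|x-y|^2$. We call a kernel \emph{negligible} if it is bounded by $Cs^aN(x-y)$ and vanishes unless $x$ or $y$ is in $B_{2/3}$. By (\ref{L1}), such a kernel contributes at most $Cs^aD$.

For a symmetric matrix $0\le A\le I$ let
$$k_A(x)=\int_0^s\frac{Ax\cdot x}{2t}P_t(x)\,dt\ge0 .$$
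Its Fourier transform is
$$\int_0^s(\tr A-2tA\xi\cdot\xi)e^{-t|\xi|^2}dt\ge2se^{-s|\xi|^2}+(\tr A-2)\int_0^se^{-t|\xi|^2}dt .$$
Hence, in the sense of quadratic forms,
\begin{equation}\label{posdef}
k_A\ge2sP_s+(\tr A-2)N_s .
\end{equation}
By (\ref{Y}), the symmetric part of $DY$ is $\ge-Cs^aI$ everywhere, and $|DY-\zeta(z)Q(z)|\le Cs^a$ in $B_\ell(z)$, because $\ell/\rho=s^a$. Therefore, up to a negligible kernel,
$$\mathcal N(x,y)\ge\frac1{|B_\ell|}\int_{B_\ell(x)\cap B_\ell(y)}\zeta(z)k_{Q(z)}(x-y)\,dz .$$
We integrate against $\phi(x)\phi(y)$. When $\tau(z)\ge2-s^a$ we apply (\ref{posdef}) to the function $\phi\one_{B_\ell(z)}$. For the other $z$ we only use $k_{Q(z)}\ge0$. The first alternative occurs whenever $B_\ell(z)$ meets $\Sigma$. Since
\begin{equation}\label{gauss}
sP_s(x)+N_s(x)\le Ce^{-|x|^2/8s}N(x),
\end{equation}
we can replace $\zeta(z),\tau(z)$ by $\zeta(x),\tau(x)$ at a negligible cost. So $2S(Y)+Cs^aD$ is at least
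$$\iint\frac{|B_\ell(x)\cap B_\ell(y)|}{|B_\ell|}\,\zeta(x)\big[2\one_\Sigma(x)sP_s+(\tau(x)-2)_+N_s\big](x-y)\,\phi(x)\phi(y).$$
The quotient differs from $1$ by at most $C|x-y|/\ell$, and $\sqrt s/\ell=s^a$. By (\ref{gauss}) it can be replaced by $1$ at a negligible cost. Finally $\mu_s\le s^a$ in $B_{1/2}\setminus\Sigma$, and (\ref{lower}) follows.

{\bf Step 4. Upper bound for $S(Y)$.} Define $t_1\ge t_0$ by $r^2G(t_1)=R^{-2}$, and let
$$H_1=\min(H,R^{-2})=r^2G(\min(U,t_1)).$$
Then $H_1\in W^{1,2}(B_1)$, $|H_1|\le R^{-2}$, and $\int_{B_{3/4}}H_1^2\le CR^{-2}D$ by (\ref{L1}). Testing the equation for $w$ with $H_1$ times a cutoff function supported in $B_{3/4}$ gives
$$\int_{B_{1/2}\cap\{U<t_1\}}r^2g(U)|\nabla w|^2\le CR^{-2}D .$$
By the Cauchy--Schwarz inequality and (\ref{L1}), $\int_{B_{1/2}}|\nabla(VH_1)|\le CD/R$. Hence $|\int VH_1\dv Y|\le Cs^aD$. Since $0\le\Phi-VH_1\le\Phi\one_{\{H>R^{-2}\}}$, we deduce from (\ref{statv}) and (\ref{Y}) that
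\begin{equation}\label{upper}
S(Y)\le\int_{\{H>s^{\ep-1}\}}\zeta\tau\Phi+Cs^aD .
\end{equation}

{\bf Step 5. Use of the convexity.} Assume $p\le n$. We claim that
\begin{equation}\label{absorb}
\phi\,(N_s*\phi)\ge2\Phi\quad\mbox{a.e.\ in }B_{1/2}\cap\{H\ge s^{-1-\ep}\}.
\end{equation}
Let $x$ be in this set and $B=B_{\delta\sqrt s}(x)$. As $N-N_s\le Cs^{1-n/2}$, we can fix $\delta=\delta(n)$ so that $N_s\ge\frac9{10}N$ in $B_{\delta\sqrt s}$. Put $\bar U=\max(t_0,(U)_B)$. By the mean value property of $h$, and of $N$ away from its pole,
$$U(x)-\bar U\le v(x)-(v)_B\le\int_BN(x-y)\phi(y)dy\le\frac{10}9\,N_s*\phi(x).$$
The function $G(\max(\cdot,t_0))$ is convex and bounded by $C+g$. So Jensen's inequality and (\ref{morrey}) give $r^2G(\bar U)\le Cs^{-1-a}\le10^{-3}H(x)$. The convexity of $G^{1/3}$ now yields, at $x$,
$$g(U)(U-\bar U)\ge3G(U)^{2/3}\big(G(U)^{1/3}-G(\bar U)^{1/3}\big)\ge\frac{27}{10}G(U),$$
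and (\ref{absorb}) follows.

{\bf Step 6. Summation over the scales.} Let $p_0=2$ if $p\le n$, and $p_0=n$ if $p>n$. Thus $p_0<p$. We combine (\ref{lower}) and (\ref{upper}), using $\tau\le n$ and, if $p\le n$, also (\ref{absorb}). We get
$$\int\zeta\phi\mu_s\le p_0\int_{\{H>s^{\ep-1}\}}\zeta\Phi+n\int_{\{s^{\ep-1}<H<s^{-1-\ep}\}}\zeta\Phi+Cs^aD .$$
We integrate with respect to $ds/s$ over $(0,s_0)$. The remaining scales contribute
$$\int_{s_0}^\infty\!\!\int\phi\mu_s\,dx\frac{ds}s\le CD^2s_0^{1-n/2}\le Cr^{\alpha/2}D,$$
by (\ref{standing}). Consequently
$$\int\zeta v\phi\le\Big(\frac{p_0}{1-\ep}+\frac{2n\ep}{1-\ep^2}\Big)\int_{\{H>1\}}\zeta\Phi\log H+o(D).$$
Choose $\ep$ so that the coefficient is less than $p$. On $\{H>1\}$ we have $G(U)>r^{-2}$, so $U\to\infty$ there, uniformly as $D\to0$. Since $|U-v|\le m+1$ in $B_{1/2}$, condition (B) gives
$$p\,\Phi\log H\le U\phi\le(1+o(1))v\phi\quad\mbox{in }B_{1/2}\cap\{H>1\}.$$
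It follows that $\int\zeta v\phi=o(D)$. By Lemma \ref{basic} we conclude that
$$\int\zeta|\nabla v|^2=\int\zeta v\phi-\int v\nabla v\cdot\nabla\zeta=o(D).$$
\cqd

\section{Proofs of Theorem \ref{epsreg} and Theorems \ref{thA}--\ref{thV}}

{\bf Proof of Theorem \ref{epsreg}.} Under (\ref{standing}), Lemma \ref{basic} and Proposition \ref{key} give, for $\theta\le1/4$,
$$\EE_{\theta r,x_0}\le\big(C\theta^2+\theta^{2-n}o(1)+\theta\big)D .$$
Fix $\theta$ small. Then $\EE_{\theta r,x_0}\le2\theta D$ as soon as $D$ is small. Moreover $2\theta\le\theta^\alpha$, and $|(u)_{\theta r,x_0}-(u)_{r,x_0}|\le C\sqrt D$ by Poincar\'e's inequality.

Let now $B_r(x_0)$ be as in the statement, $y\in B_{r/2}(x_0)$ and $r_i=\theta^ir/2$. If $\eta$ is small, induction on $i$ shows that $B_{r_i}(y)$ satisfies (\ref{standing}) and that
$$\EE_{r_i,y}\le(2\theta)^i2^n\eta r^\alpha,\qquad|(u)_{r_i,y}-(u)_{r,x_0}|\le C\sqrt\eta\sum_{l\le i}(2\theta)^{l/2}\le1 .$$
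We let $i\to\infty$ at the Lebesgue points of $u$. \cqd

We recall from \cite[Section 2.4]{EG} that, for $0\le d<n$,
\begin{equation}\label{density}
\int_{B_r(x)}|\nabla u|^2=o(r^d)\ \mbox{ as $r\to0$, for $\HH^d$-a.e.\ }x\in\Omega .
\end{equation}

\noindent{\bf Proof of Theorem \ref{thA}.} Consider the Borel set
$$Z=\Big\{x\in\Omega:\ \liminf_{r\to0}\frac{(|u|)_{r,x}}{\sqrt{\log(1/r)}}>0\Big\}.$$
If $x\notin Z$ and $m=1+(|u|)_{r,x}$, then $re^{Km^2}\to0$ along a sequence $r\to0$. By Theorem \ref{epsreg} and (\ref{density}) with $d=n-2$, it suffices to prove $\HH^{n-2}(Z)=0$.

Suppose not. Frostman's lemma \cite[Theorem 8.8]{Ma} gives a measure $\nu\ne0$, with compact support in $Z$, such that $\nu(B_t(x))\le t^{n-2}$ for all balls. For small $r$, the function $\nu_r=\nu*\one_{B_r}/|B_r|$ satisfies
$$\int\nu_r\,N*\nu_r\le C\iint(r+|x-y|)^{2-n}d\nu\,d\nu\le C\log(1/r).$$
Let $\xi\in C_c^\infty(\Omega)$ equal $1$ near the support of $\nu$. For every $k>0$ and small $r$,
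$$\int(|u|)_{r,x}\,d\nu(x)=\int|u|\nu_r\le k\nu(\R^n)+C\sqrt{\log(1/r)}\,\big\|\nabla\big(\xi(|u|-k)_+\big)\big\|_{L^2}.$$
The last norm tends to $0$ as $k\to\infty$. So the left hand side is $o(\sqrt{\log(1/r)})$, which contradicts Fatou's lemma. \cqd

\noindent{\bf Proof of Theorem \ref{thB}.} Let $\alpha\in(0,1/2]$, and let $x$ satisfy (\ref{density}) with $d=n-2+\alpha$. By Poincar\'e's inequality the means $(u)_{r,x}$ stay bounded as $r\to0$, and $\EE_{r,x}=o(r^\alpha)$. By Theorem \ref{epsreg}, $x\notin\Sing(u)$. Thus $\HH^{n-2+\alpha}(\Sing(u))=0$ for all such $\alpha$.

For the last assertion we use a known explicit planar solution (see \cite{FIRT}). Write $x=(y,z)\in\R^2\times\R^{n-2}$ and take $\beta>2$. For $0<|y|<1/2$ the function $u=(2\log(1/|y|))^{1/\beta}$ solves $-\Delta u=g(u)$, where
$$g(t)=4(\beta-1)\beta^{-2}t^{1-2\beta}e^{t^\beta}\ \ (t\ge1),\qquad g(t)=g(1)\ \ (t\le1).$$
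The hypotheses hold, because $tg/(G\log G)\to\beta$ and $Gg'/g^2\to1$. The functions $|\nabla u|^2$, $g(u)$, $G(u)$ are locally integrable across $\{y=0\}$, and they are $o(|y|^{-2})$. So the equation holds across $\{y=0\}$. Integrating (\ref{stat}) by parts over $\{|y|>\delta\}$ leaves, up to sign, the term
$$\Big(\frac12|\nabla u|^2+G(u)\Big)\Big|_{|y|=\delta}\int_{\{|y|=\delta\}}X\cdot\frac{(y,0)}{|y|}=o(\delta^{-2})\,O(\delta^2).$$
Hence $u$ is stationary, and $\Sing(u)=\{y=0\}$. \cqd

\noindent{\bf Proof of Theorem \ref{thV}.} Theorem \ref{thA} applies locally in $\{V>0\}$. In $\{V<0\}$, $u$ is subharmonic, so $Ve^u$ is locally bounded and $u$ is regular. It remains to show that $Ve^u$ is bounded near a zero $x_0$ of $V$.

Let $B_{2\rho_0}(x_0)\Subset\Omega$, and let $l>0$ be a Lipschitz constant of $V$ there. Let $x$ be a Lebesgue point of $u$ close to $x_0$ with $V(x)\ne0$. Put $d=|V(x)|/(2l)$ and $L=\log(1/d)$. In this proof $o(\cdot)$ refers to $x\to x_0$.

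{\bf Step 1.} For $d\le\rho\le\rho_0$ we have $|V|\le C\rho$ in $B_\rho(x)$. Let $\bar u(\rho)$ be the mean of $u$ on $\partial B_\rho(x)$, and
$$I(\rho)=\frac1\rho\int_{B_\rho(x)}\Big(\frac12|\nabla u|^2-Ve^u\Big),\qquad\delta(\rho)=\int_{B_\rho(x)}e^u .$$
The equation gives $|\bar u'(\rho)|\le C\delta(\rho)/\rho$. Radial fields in (\ref{stat}) give, as in \cite{DL},
$$I'(\rho)=\frac1\rho\int_{\partial B_\rho(x)}|\partial_\rho u|^2-\frac1{\rho^2}\int_{B_\rho(x)}\big(2V+(y-x)\cdot\nabla V\big)e^udy\ge-\frac{C\delta(\rho)}\rho .$$
Now $\delta(\rho)\to0$ as $\rho\to0$, uniformly in $x$. Integrating from $d$ to $\rho_0$ we find
$$c:=\bar u(d)=o(L),\qquad\frac1d\int_{B_d(x)}|\nabla u|^2=o(L).$$

{\bf Step 2.} If $V(x)<0$, then $u$ is subharmonic in $B_d(x)$ and $u(x)\le c$. If $V(x)>0$, put $\tilde u(y)=(u(x+dy)-c)/\sqrt L$. Then $\|\tilde u\|_{W^{1,2}(B_1)}=o(1)$, and $\tilde u$ is stationary in $B_1$ for
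$$\tilde F(y,t)=L^{-1}d^2V(x+dy)e^{c+\sqrt L\,t}.$$
For $x$ close to $x_0$ we have $0<Ve^c\le1$ in $B_d(x)$. Hence
$$0<\partial_t\tilde F\le e^{-2L+\sqrt L\,t}\le e^{t^2},\qquad7\tilde F\le t\,\partial_t\tilde F+e^6,\qquad|\nabla_y\tilde F|\le\tilde F .$$
So (A1)--(A3) hold with absolute constants. Theorem \ref{epsreg}, with $m=2$ and a fixed small radius, gives $u(x)\le c+2\sqrt L$.

In both cases $u(x)\le o(L)$, and thus $|V(x)|e^{u(x)}\le Cd^{1/2}$. \cqd

\section{Proof of Theorem \ref{thex}}

We work in $\R^d$, with $d=2$ in case (a) and $d=3$ in case (b). At the end all functions are regarded as independent of the other $n-d$ variables. We call a function of $t\ge0$ \emph{moderate} if it is bounded by $Ce^{Ct}$ in case (a), and by a polynomial in case (b). We first construct tall solutions with small energy.

\begin{Lemma}\label{bubble}
For large $\gamma$ there are a smooth nondecreasing $g_\gamma$ which vanishes on $(-\infty,\gamma]$, and a smooth solution of $-\Delta W_\gamma=g_\gamma(W_\gamma)$ in $\R^d$, with the following properties. Here $G_\gamma(t)=\int_0^tg_\gamma$.
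\begin{itemize}
\item[(i)] $W_\gamma\ge0$ in $B_1$, $W_\gamma(0)>\gamma$, and $G_\gamma,g_\gamma,g_\gamma'$ are moderate.
\item[(ii)] As $\gamma\to\infty$, $W_\gamma\to0$ in $W^{1,2}(B_1)$ and in $C^\infty_{loc}(\R^d\setminus\{0\})$, and $\int(g_\gamma+G_\gamma)(W_\gamma)\to0$. Every fixed moderate function of $W_\gamma$ stays bounded in $L^k(B_1)$, for each $k<\infty$.
\item[(iii)] For $t\ge\gamma$ we have $G_\gamma\le g_\gamma\le e^{\omega(t)t^2/2}$ in case (a). In case (b) we have $6G_\gamma\le(t+1)g_\gamma$ and $g_\gamma\le e^{2t}(t+1)^5$.
\end{itemize}
\end{Lemma}
{\bf Proof.} Fix a smooth nondecreasing $\vartheta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

(a) Let $\varphi(t)=\vartheta(t)e^t$, and let $W$ be the radial solution of $-\Delta W=\varphi(W)$ in $\R^2$ with $W(0)=1$. It decreases, vanishes at some radius $\rho_0$, and equals $\beta\log(\rho_0/|y|)$ beyond it, for some $\beta>0$. Put $\ep=1/(\gamma\sqrt{\omega(\gamma)})$, $\mu=e^{-\gamma/(\ep\beta)}$ and
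$$W_\gamma(y)=\gamma+\ep W(\rho_0y/\mu),\qquad g_\gamma(t)=\ep\rho_0^2\mu^{-2}\varphi\big((t-\gamma)/\ep\big).$$
Then $W_\gamma=\ep\beta\log(1/|y|)$ for $|y|\ge\mu$, and $W_\gamma\le\ep+\ep\beta\log(1/|y|)$ everywhere. We have
$$\int_{B_1}|\nabla W_\gamma|^2\le C\ep\gamma\to0,\qquad\int g_\gamma(W_\gamma)=2\pi\beta\ep,\qquad G_\gamma\le\ep g_\gamma .$$
For $t\ge\gamma$, $g_\gamma(t)\le e^{Ct/\ep}\le e^{Ct^2\sqrt{\omega(t)}}$. All the assertions follow.

(b) The function $U=\gamma^2(1+\gamma^8|y|^2/3)^{-1/2}$ solves $-\Delta U=U^5$ in $\R^3$. Put
$$P(t)=t^5\vartheta(t-\gamma-1),\qquad W=N*P(U),\qquad Z=U-W=N*(U^5-P(U)).$$
The radial function $Z\ge0$ is nonincreasing and constant near $0$, and
$$Z(0)\le\int_0^\infty\rho\min\Big(\gamma+2,\frac{\sqrt3}{\gamma^2\rho}\Big)^5d\rho\le\frac C\gamma\le1 .$$
The radial derivative of $W$ is negative away from $0$. So $U=\Theta(W)$ for a smooth $\Theta$ on $(0,\infty)$, with $\Theta'\ge1$, $t\le\Theta(t)\le t+1$, and $\Theta(t)=t+Z(0)$ for $t\ge W(0)$. Set
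$$W_\gamma(y)=W(e^\gamma y),\qquad g_\gamma=e^{2\gamma}P\circ\Theta,$$
with $g_\gamma=0$ for $t\le0$. Since $\Theta'\ge1$ and $\vartheta$ is nondecreasing,
$$6G_\gamma(t)\le6e^{2\gamma}\int_0^{\Theta(t)}P\le\Theta(t)g_\gamma(t).$$
This gives (iii), and (i) is clear. For (ii), note that $W_\gamma\le\min(\gamma^2,Ce^{-\gamma}/|y|)$ and that $W_\gamma$ is harmonic where it is less than $\gamma$. Moreover, since $|\nabla W|\le|\nabla U|$,
$$\int\big(|\nabla W_\gamma|^2+(g_\gamma+G_\gamma)(W_\gamma)\big)\le Ce^{-\gamma}\int\big(|\nabla U|^2+U^6\big)\le Ce^{-\gamma}.$$
\cqd

\noindent{\bf Proof of Theorem \ref{thex}.} Let $(a_j)_{j\ge1}$ be dense in $B_1\subset\R^d$. We start from $u_0=4-|x|^2$ and $F_0=2dt$. We construct $u_j$ and $F_j$, smooth for $x\in\overline{B_1}$, with $-\Delta u_j=f_j(x,u_j)$ and $f_j=\partial_tF_j$.

{\bf Step 1. Adding one bubble.} Let $B=B_\delta(a_j)\Subset B_1$, and center $W_\gamma$ at $a_j$. Consider the problem
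$$-\Delta\psi=f_{j-1}(x,u_{j-1}+W_\gamma+\psi)-f_{j-1}(x,u_{j-1})\ \mbox{ in }B,\qquad\psi=0\ \mbox{ on }\partial B .$$
The inverse of the Dirichlet Laplacian maps $L^4(B)$ to $L^\infty(B)$ with norm $C\delta^{2-d/4}$. Inductively, $f_{j-1}$ and $\partial_tf_{j-1}$ are moderate, uniformly in $x$. By (ii), the right hand side at $\psi=0$ tends to $0$ in $L^4$. Also by (ii), we can fix $\delta$ so small that, for all large $\gamma$, the contraction principle applies in the unit ball of $L^\infty(B)$. The solution $\psi$ is smooth. As $\gamma\to\infty$ it tends to $0$ in $W^{2,4}(B)\subset C^1(\overline B)$ and, by elliptic regularity, in $C^\infty_{loc}(B\setminus\{a_j\})$.

Fix $\chi\in C_c^\infty(B)$, with $0\le\chi\le1$ and $\chi=1$ near $a_j$. Define
\begin{gather*}
h_j=u_{j-1}+\chi\psi,\qquad u_j=h_j+\chi W_\gamma,\\
k_j=-\Delta u_j-f_{j-1}(x,u_j)-g_\gamma(u_j-h_j),\\
F_j(x,t)=F_{j-1}(x,t)+k_j(x)t+G_\gamma(t-h_j(x)).
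\end{gather*}
Then $-\Delta u_j=f_j(x,u_j)$. The function $k_j$ vanishes in a fixed neighborhood of $a_j$ and outside the support of $\chi$. Hence $k_j\to0$ in $C^\infty(\overline{B_1})$ as $\gamma\to\infty$.

Let $\mathcal F_j$ denote $(F_j,f_j,\nabla_xF_j)$ evaluated at $(x,u_j(x))$. Since $\nabla h_j$ stays bounded as $\gamma\to\infty$, (ii) allows us to choose $\gamma=\gamma_j\ge j+\|\nabla h_j\|_\infty$ such that
$$\|k_j\|_{C^j}+\|\chi\psi\|_\infty+\|u_j-u_{j-1}\|_{W^{1,2}}+\|\mathcal F_j-\mathcal F_{j-1}\|_{L^1}\le2^{-j}.$$

{\bf Step 2. The limit.} We have $u_j\to u$ in $W^{1,2}(B_1)$ and a.e. The $F_j$ converge smoothly on compact subsets of $\overline{B_1}\times\R$ to
$$F(x,t)=k(x)t+\sum_jG_{\gamma_j}(t-h_j(x)),\qquad k=2d+\sum_jk_j>0 .$$
Here $h_j\ge2$, so the $j$-th term vanishes unless $t\ge\gamma_j\ge j$. Also $\mathcal F_j\to(F,f,\nabla_xF)(x,u)$ a.e.\ and in $L^1$. Smooth solutions are stationary, also as functions of $n$ variables. Hence $u$ is stationary. Moreover $u\ge u_j-1$ a.e.\ and $u_j(a_j)>j$, so $u$ is essentially unbounded in every open set.

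It remains to check the conditions on $F$. Clearly $f>0$ and $\partial_tf\ge0$. Where the $j$-th term is nonzero we have $|\nabla h_j|\le\gamma_j\le t$. Thus $|\nabla_xF|\le C|t|+|tf|$, which is (A3). The sum has at most $|t|$ nonzero terms, so (iii) gives the required bounds on $f$. The term $k(x)t$ only affects the constant $\Lambda$ in (A2). In case (a), $qG_{\gamma_j}(t-h_j)\le tg_{\gamma_j}(t-h_j)$ for $t\ge q$, and the sum is bounded for $t\le q$. In case (b), $6G_{\gamma_j}(t-h_j)\le tg_{\gamma_j}(t-h_j)$ because $h_j\ge1$. This proves (A2) in both cases. \cqd

\end{document}
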